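\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Coordinate replacement and sharp metric $X_p$ inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Naor's theorem that $L_p$, for $p\in[2,\infty)$, satisfies the metric $X_p$ inequality with sharp scaling parameter. The proof applies one second order Taylor estimate to each coordinate in turn and adds up the results. It uses no Riesz transforms, martingale inequalities, Rosenthal inequalities or hypercontractivity, and it yields a constant of the optimal order $p/\log p$.
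\end{abstract}

\maketitle

\section{Introduction}

Our goal is to prove from first principles the sharp metric $X_p$ inequality, which was conjectured by Naor and Schechtman~\cite[Conjecture~1.5]{NS16} and established by Naor~\cite[Theorem~4]{Nao16}. The earlier proofs known to us all rest on a substantial theorem of harmonic analysis or martingale theory. The argument below needs only Taylor's formula, Parseval's identity, convexity and Chebyshev's inequality.

\subsection{Optimal scaling in the metric $X_p$ inequality}
Write $[n]=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. For $y\in\R^n$ and $S\subseteq[n]$, put $y_S=\sum_{j\in S}y_je_j$. Throughout, $p\in[2,\infty)$ is fixed and
\[
K\eqdef\frac{3p}{\log p}.
\]

\begin{theorem}[Metric $X_p$ inequality with sharp scaling parameter]\label{thm:main}
Let $k,m,n,N\in\N$ with $k\le n$ and $m\ge\sqrt{n/k}$. For every $f:\Z_N^n\to L_p$ we have
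\begin{multline}\label{eq:main}
\Big(\E\|f(x+2m\e_S)-f(x)\|_{L_p}^p\Big)^{\frac1p}\\
\le 5Km\bigg(\frac kn\sum_{j=1}^n\E\|f(x+e_j)-f(x)\|_{L_p}^p+\Big(\frac kn\Big)^{\frac p2}\E\|f(x+\e)-f(x)\|_{L_p}^p\bigg)^{\frac1p}.
\end{multline}
Here $x\in\Z_N^n$, $\e\in\{-1,1\}^n$ and the $k$-element set $S\subseteq[n]$ are independent and uniformly distributed.
\end{theorem}

Substituting $(2m,8m)$ for $(m,N)$ gives Theorem~4 of~\cite{Nao16}, with constant $30p/\log p$. Taking $N=4m$ gives the inequality in the form conjectured in~\cite{NS16}. For $p>2$ and large $k$ the scale $\sqrt{n/k}$ in these statements cannot be improved~\cite[Proposition~1.4]{NS16}. The order $p/\log p$ is also optimal; see~\cite[Remark~5]{Nao16}.

\subsubsection{Geometric consequences}
The scale matters because of two consequences for $2<q<p$, which are derived from the sharp inequality in~\cite{NS16,Nao16}. First, the largest $\alpha\in(0,1]$ such that $(L_q,\|x-y\|_{L_q}^\alpha)$ embeds bi-Lipschitzly into $L_p$ is $q/p$. Second, up to factors depending on $p$ and $q$, the least distortion of an embedding of $\{1,\ldots,m\}^n\subseteq\ell_q^n$ into $L_p$ is
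\[
\min\Big\{n^{\frac{(p-q)(q-2)}{q^2(p-2)}},\,m^{1-\frac2q}\Big\}.
\]

\subsection{Multilinear polynomials and Rademacher chaos}
We identify a function $h:\{-1,1\}^n\to\R$ with its multilinear extension to $\R^n$, namely
\begin{equation}\label{eq:extension}
h(y)=\sum_{\delta\in\{-1,1\}^n}h(\delta)\prod_{j=1}^n\frac{1+\delta_jy_j}{2}=\sum_{A\subseteq[n]}\widehat h(A)\prod_{j\in A}y_j.
\end{equation}
The norm $\|h\|_p$ always refers to the uniform probability measure on $\{-1,1\}^n$. We write $D_jh$ for the ordinary partial derivative, which is again multilinear:
\[
D_jh(y)=\frac{h(y_{[n]\setminus\{j\}}+e_j)-h(y_{[n]\setminus\{j\}}-e_j)}{2}.
\]

Two facts can be read off from~\eqref{eq:extension}. The first is that the value of $h$ at the center of a face of the cube is the average of its values at the vertices of that face. That is,
\begin{equation}\label{eq:face}
\forall\,\e\in\{-1,1\}^n,\ \forall\,S\subseteq[n],\qquad h(\e_S)=\frac1{2^n}\sum_{\delta\in\{-1,1\}^n}h(\e_S+\delta_{[n]\setminus S}).
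\end{equation}
In particular, $h(0)=\widehat h(\varnothing)$ is the mean of $h$. The second is that every random vector $Y\in[-1,1]^n$ with independent mean zero coordinates satisfies
\begin{equation}\label{eq:jensen}
\E|h(Y)|^p\le\|h\|_p^p.
\end{equation}
Indeed, the weights $\prod_j(1+\delta_jY_j)/2$ are nonnegative, sum to $1$, and each has expectation $2^{-n}$. So~\eqref{eq:jensen} follows from the convexity of $t\mapsto|t|^p$.

Following~\cite{Nao16}, we obtain Theorem~\ref{thm:main} from an inequality on the cube. In view of~\eqref{eq:face}, it is~\cite[Theorem~6]{Nao16} with an explicit constant.

\begin{theorem}[$X_p$ inequality for Rademacher chaos]\label{thm:chaos}
Let $k\in[n]$, and let $\e$ and $S$ be as in Theorem~\ref{thm:main}. If $h:\{-1,1\}^n\to\R$ has mean zero, then
\begin{equation}\label{eq:chaos}
\big(\E|h(\e_S)|^p\big)^{\frac1p}\le 2K\bigg(\frac kn\sum_{j=1}^n\|D_jh\|_p^p+\Big(\frac kn\Big)^{\frac p2}\|h\|_p^p\bigg)^{\frac1p}.
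\end{equation}
\end{theorem}

The idea is to exchange signs that are \emph{rarely nonzero} for signs that are \emph{small}. Consider a coordinate that is a random sign with probability $\theta$ and vanishes otherwise. We replace it by a random sign multiplied by $K\sqrt\theta$, and we measure the new variable in $L_2$ rather than in $L_p$. In the $j$th coordinate this costs at most $K^p\theta\|D_jh\|_p^p$. For $\theta=2k/n$, these costs account for the first term on the right of~\eqref{eq:chaos}. After all $n$ exchanges only an $L_2$ norm remains, and Parseval's identity gives the second term.

\subsubsection{Earlier proofs}
For linear $h$, Theorem~\ref{thm:chaos} is a Rosenthal-type inequality of Johnson, Maurey, Schechtman and Tzafriri~\cite{JMST79}, whose optimal dependence on $p$ was found by Johnson, Schechtman and Zinn~\cite{JSZ85}. Naor~\cite{Nao16} reduced the general case to the linear one, with constant $O(p^4/\log p)$. He used Lust-Piquard's Riesz transform inequalities~\cite{Lus98} and a bound on negative powers of the Laplacian. See~\cite{DIPV26} for a recent Bellman function approach to these Riesz transforms.

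The simplest earlier proof that we know is due to Areshidze~\cite{Are26}, and it attains the order $p/\log p$. It forms a martingale by revealing the coordinates in random order. It then estimates the jumps and the predictable square function of this martingale, and invokes Hitczenko's sharp martingale Rosenthal inequality~\cite{Hit90}. A note in~\cite{Are26} reports that Zhang and Yang independently reached the same order through a square function estimate and a Rosenthal comparison. Yet another route was completed by Jiao, Luo, Zanin and Zhou~\cite{JLZZ26}. They used Burkholder's martingale transform theorem to prove a convolution inequality that implies the sharp scaling by~\cite[Section~6]{NS16}.

The present proof has no square function to estimate and imports no moment inequality, not even the linear case of Theorem~\ref{thm:chaos}. The martingale, the two estimates on it and Hitczenko's theorem are all replaced by the two short lemmas of Section~\ref{sec:chaos} and an application of Chebyshev's inequality. The proof also gives more: when $k\le n/(2K^2)$, inequality~\eqref{eq:chaos} holds with $\|h\|_2$ in place of $\|h\|_p$.

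\subsubsection{Sources of the method}
Exchanging variables one at a time is Lindeberg's method; see~\cite{MOO10} for its use with multilinear polynomials. The arguments closest to ours come from global hypercontractivity. Keevash, Lifshitz, Long and Minzer~\cite{KLLM24} apply replacement to strongly biased variables. Keller, Lifshitz and Marcus~\cite{KLM23} tensorize a one-variable inequality and reach the sharp noise rate, of order $(\log p)/p$. Lemma~\ref{lem:one} is a Hilbert space estimate in the same spirit, and its division into small and large increments is a standard device in proofs of Rosenthal-type inequalities. Mixed $L_p(L_2)$ norms are familiar from the proof of Bonami's inequality~\cite{Bon70}. The bounds of~\cite{KLLM24,KLM23} involve derivatives or restrictions of all orders, whereas here~\eqref{eq:jensen} controls each error by a first derivative. Finally, Section~\ref{sec:deduction} is Naor's smoothing and telescoping argument~\cite[Section~2]{Nao16}, condensed into one identity and run with half the step size.

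\section{Deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:chaos}}\label{sec:deduction}

We may assume that $f$ is real valued, since the $p$th power of the scalar inequality can be applied pointwise and integrated. In this section $\|W\|=(\E|W|^p)^{1/p}$ for a random variable $W$ depending on $(x,\e,S)$. Put $v=\e_S$ and
\[
R\eqdef\bigg(\frac kn\sum_{j=1}^n\|f(x+e_j)-f(x)\|^p+\Big(\frac kn\Big)^{\frac p2}\|f(x+\e)-f(x)\|^p\bigg)^{\frac1p}.
\]

For $z\in\Z_N^n$, let $F_z$ be the multilinear extension of the function $\delta\mapsto f(z+\delta)$ on $\{-1,1\}^n$. Set $h_z(y)=F_z(y)-F_z(-y)$, so that $h_z$ is multilinear and has mean zero. The cubes centered at $z$ and at $z-2v$ share the face centered at $z-v$, so~\eqref{eq:face} gives $F_z(-v)=F_{z-2v}(v)$. Thus $h_z(v)=F_z(v)-F_{z-2v}(v)$, and therefore
\[
f(x+2mv)-f(x)=\big(f(x+2mv)-F_{x+2mv}(v)\big)+\sum_{i=1}^mh_{x+2iv}(v)+\big(F_x(v)-f(x)\big).
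\]
Each pair $(x+2iv,v)$ has the same distribution as $(x,v)$. Hence
\begin{equation}\label{eq:two terms}
\|f(x+2mv)-f(x)\|\le 2\|F_x(v)-f(x)\|+m\|h_x(v)\|.
\end{equation}

For the first term, apply~\eqref{eq:jensen} to the polynomial $F_x-f(x)$ with $x$ and $S$ fixed, and then average. This gives
\[
\|F_x(v)-f(x)\|\le\|f(x+\e)-f(x)\|\le\sqrt{n/k}\,R\le mR.
\]
For the second term, note that $h_x(\e)=f(x+\e)-f(x-\e)$. Also, $D_jh_x(\e)=(D_jF_x)(\e)+(D_jF_x)(-\e)$ is the sum of $\frac12(f(z+e_j)-f(z-e_j))$ over the two choices $z=x\pm\e_{[n]\setminus\{j\}}$, each of which is uniformly distributed on $\Z_N^n$. By the triangle inequality and translation invariance,
\[
\|h_x(\e)\|\le2\|f(x+\e)-f(x)\|\qquad\text{and}\qquad\|D_jh_x(\e)\|\le2\|f(x+e_j)-f(x)\|.
\]
Applying Theorem~\ref{thm:chaos} to each $h_x$ and averaging the $p$th powers over $x$, we get $\|h_x(v)\|\le4KR$. The right side of~\eqref{eq:two terms} is thus at most $(2+4K)mR\le5KmR$, which is~\eqref{eq:main}.\qed

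\section{Proof of Theorem~\ref{thm:chaos}}\label{sec:chaos}

For $\theta\in[0,1]$, a \emph{$\theta$-sparse sign} is a random variable that equals $0$ with probability $1-\theta$ and takes each of the values $\pm1$ with probability $\theta/2$.

\begin{lemma}\label{lem:one}
If $a,b$ are vectors in a real Hilbert space $(H,|\cdot|)$ and $\xi$ is a $\theta$-sparse sign, then
\[
\E|a+\xi b|^p\le\big(|a|^2+K^2\theta|b|^2\big)^{\frac p2}+K^p\theta|b|^p.
\]
\end{lemma}

\begin{proof}
Put $\lambda=(\log p)/(2p)\in(0,1)$. Since $\log p\le p$ and $\log p\le(4/e)p^{1/4}$, we have
\begin{equation}\label{eq:K}
1+\frac1\lambda\le K\qquad\text{and}\qquad(p-1)(1+\lambda)^{p-2}\le pe^{\lambda p}=p^{\frac32}\le K^2.
\end{equation}
If $|b|\ge\lambda|a|$, then $|a\pm b|\le K|b|$. So $\E|a+\xi b|^p\le|a|^p+K^p\theta|b|^p$, which suffices.

If $|b|<\lambda|a|$, then $\varphi(t)=|a+tb|^p$ is smooth on $[-1,1]$. On this interval, the Cauchy--Schwarz inequality and~\eqref{eq:K} give
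\begin{align*}
\varphi''(t)&=p|a+tb|^{p-2}|b|^2+p(p-2)|a+tb|^{p-4}\langle a+tb,b\rangle^2\\
&\le p(p-1)|a+tb|^{p-2}|b|^2\le pK^2|a|^{p-2}|b|^2.
\end{align*}
As $\E\xi=0$ and $\E\xi^2=\theta$, Taylor's formula and the convexity of $s\mapsto s^{p/2}$ yield
\[
\E\varphi(\xi)\le|a|^p+\frac p2|a|^{p-2}K^2\theta|b|^2\le\big(|a|^2+K^2\theta|b|^2\big)^{\frac p2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:all}
Let $\xi=(\xi_1,\ldots,\xi_n)$ consist of independent $\theta$-sparse signs, where $\sigma\eqdef K\sqrt\theta\le1$. If $h:\{-1,1\}^n\to\R$ has mean zero, then
\[
\E|h(\xi)|^p\le K^p\bigg(\theta\sum_{j=1}^n\|D_jh\|_p^p+\theta^{\frac p2}\|h\|_2^p\bigg).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be uniform on $\{-1,1\}^n$ and independent of $\xi$. For $j\in\{0,\ldots,n\}$ define
\[
Q_j\eqdef\E_\xi\Big[\big(\E_\delta\,h(\xi_1,\ldots,\xi_j,\sigma\delta_{j+1},\ldots,\sigma\delta_n)^2\big)^{\frac p2}\Big].
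\]
Then $Q_n=\E|h(\xi)|^p$. Since $\widehat h(\varnothing)=0$ and $\sigma\le1$, Parseval's identity gives
\begin{equation}\label{eq:start}
Q_0=\bigg(\sum_{A\ne\varnothing}\sigma^{2|A|}\widehat h(A)^2\bigg)^{\frac p2}\le\sigma^p\|h\|_2^p.
\end{equation}

Fix $j\in[n]$ and put $Y=(\xi_1,\ldots,\xi_{j-1},0,\sigma\delta_{j+1},\ldots,\sigma\delta_n)$. For fixed $\xi_1,\ldots,\xi_{j-1}$, regard $a=h(Y)$ and $b=D_jh(Y)$ as functions of $\delta$, hence as vectors in $H=L_2(\{-1,1\}^n)$. Neither depends on $\xi_j$ or $\delta_j$, and $h$ is affine in its $j$th variable. Therefore
\[
Q_j=\E_\xi\|a+\xi_jb\|_2^p\qquad\text{and}\qquad Q_{j-1}=\E_\xi\|a+\sigma\delta_jb\|_2^p=\E_\xi\Big[\big(\|a\|_2^2+\sigma^2\|b\|_2^2\big)^{\frac p2}\Big].
\]
Applying Lemma~\ref{lem:one} to the expectation over $\xi_j$, we obtain
\begin{equation}\label{eq:step}
Q_j-Q_{j-1}\le K^p\theta\,\E_\xi\|b\|_2^p\le K^p\theta\,\E|D_jh(Y)|^p\le K^p\theta\|D_jh\|_p^p,
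\end{equation}
where the second step uses $\|b\|_2\le\|b\|_p$ and the third is~\eqref{eq:jensen}. Now sum~\eqref{eq:step} over $j$ and add~\eqref{eq:start}.
\end{proof}

It remains to pass from independent coordinates to sets of size exactly $k$.

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
For $i\in\{0,\ldots,n\}$, let $u_i$ be the average of $|h(\e_T)|^p$ over all $\e\in\{-1,1\}^n$ and all $i$-element sets $T\subseteq[n]$. We must bound $u_k$. If $T\subseteq T'$, then~\eqref{eq:jensen}, applied to the polynomial $y\mapsto h(y_{T'})$ and the vector $Y=\e_T$, shows that $\E_\e|h(\e_T)|^p\le\E_\e|h(\e_{T'})|^p$. Averaging over such pairs gives
\[
u_0\le u_1\le\cdots\le u_n=\|h\|_p^p.
\]

Put $\theta=2k/n$. If $K\sqrt\theta>1$, then $u_k^{1/p}\le\|h\|_p\le K\sqrt{2k/n}\,\|h\|_p$, and~\eqref{eq:chaos} follows. Otherwise, let $\xi$ be as in Lemma~\ref{lem:all}. The number $B$ of its nonzero coordinates has mean $2k$ and variance at most $2k$, so Chebyshev's inequality gives $\PP[B\le k-1]\le2k/(k+1)^2\le1/2$. Given $B=i$, the support of $\xi$ is a uniform $i$-element set that carries independent uniform signs. Hence $\E|h(\xi)|^p=\E u_B\ge u_k/2$, and by Lemma~\ref{lem:all},
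\[
u_k\le2K^p\bigg(\frac{2k}n\sum_{j=1}^n\|D_jh\|_p^p+\Big(\frac{2k}n\Big)^{\frac p2}\|h\|_2^p\bigg)\le(2K)^p\bigg(\frac kn\sum_{j=1}^n\|D_jh\|_p^p+\Big(\frac kn\Big)^{\frac p2}\|h\|_2^p\bigg).
\]
Since $\|h\|_2\le\|h\|_p$, this proves~\eqref{eq:chaos}.
\end{proof}

\end{document}
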